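\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tens}{\boxtimes}
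\newcommand{\vac}{\mathbf{1}}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Kelly products and vertex operator algebras]{Kelly tensor products of categories of $C_1$-cofinite modules for vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ and $V$ be arbitrary vertex operator algebras. We compare the braided monoidal category $\cC^1_{U\otimes V}$ of $C_1$-cofinite $U\otimes V$-modules with Kelly's tensor product of $\cC^1_U$ and $\cC^1_V$, which agrees with Deligne's whenever the latter exists. We show that the comparison functor is fully faithful if and only if one of the two factors is abelian, and we give necessary and sufficient conditions for it to be an equivalence. In particular, it is an equivalence for every $V$ if and only if $\cC^1_U$ is a locally finite abelian category. This extends a theorem of McRae, in which both algebras are $\NN$-graded and both categories are closed under contragredients. Some hypothesis is needed: we find a vertex operator algebra $U$ such that $\cC^1_U$ is not abelian, and a non-zero $C_1$-cofinite $U\otimes U$-module which receives no non-zero map from any tensor product of $C_1$-cofinite modules. Nevertheless, we prove with no hypotheses that the braided monoidal categories $\cC^1_U$ and $\cC^1_V$ determine $\cC^1_{U\otimes V}$.
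\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Modules for a vertex operator algebra describe the sectors of a two-dimensional conformal field theory, and the fusion of sectors leads one to look for braided monoidal categories of modules. The general framework for this is due to Huang, Lepowsky, and Zhang \cite{HLZ}. Building on \cite{Na, Mi}, Huang \cite{Hu} recently proved that every vertex operator algebra $V$ has such a category, namely the category $\cC^1_V$ of $C_1$-cofinite grading-restricted generalized modules. This category has cokernels, but whether it is always abelian was left open; see \cite{MN}, where the theory is extended to cocompletions without that assumption.

Many vertex operator algebras are studied as extensions of a tensor product $U\otimes V$, and the first step is then to express $\cC^1_{U\otimes V}$ in terms of $\cC^1_U$ and $\cC^1_V$. Module categories for $U\otimes V$ were identified with Deligne tensor products \cite{De} in \cite{CKM} when one factor is semisimple. The most general result we know of is due to McRae \cite[Theorem 1.2]{McR1}: if $U$ and $V$ are $\NN$-graded and both $\cC^1_U$ and $\cC^1_V$ are closed under contragredients, then $\cC^1_{U\otimes V}$ is braided tensor equivalent to their Deligne product. These hypotheses force both categories to be locally finite abelian \cite[Theorem 2.7]{McR1}.

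Since Huang's theorem needs no hypotheses, one would like to remove them from McRae's theorem too. Deligne's product is defined only for abelian categories, but Kelly's tensor product $\cU\otimes\cV$ \cite{Ke} exists for all small linear categories with finite colimits, and it coincides with Deligne's whenever that exists \cite{LF}. So the natural guess is that $\cC^1_{U\otimes V}$ is always the Kelly product of $\cC^1_U$ and $\cC^1_V$. Our first main result says exactly when this is true.

\begin{thm}\label{thm:main}
For arbitrary vertex operator algebras $U$ and $V$, the tensor product of modules induces a right exact braided monoidal functor
\[
\Phi:\cC^1_U\otimes\cC^1_V\longrightarrow\cC^1_{U\otimes V}
\]
which preserves twists. Moreover:
\begin{enumerate}
\item $\Phi$ is fully faithful if and only if at least one of $\cC^1_U$, $\cC^1_V$ is abelian.
\item $\Phi$ is an equivalence if and only if one of the following holds:
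\begin{enumerate}
\item At least one of $\cC^1_U$, $\cC^1_V$ is a locally finite abelian category.
\item At least one of $\cC^1_U$, $\cC^1_V$ is abelian, and every $C_1$-cofinite $U\otimes V$-module is Noetherian.
\end{enumerate}
\end{enumerate}
\end{thm}

Condition (a) restricts only one of the two algebras. It is the best possible condition of this kind, and the Deligne product formula holds whenever $\cC^1_{U\otimes V}$ is abelian:

\begin{cor}\label{cor:main}
\begin{enumerate}
\item For fixed $U$, the functor $\Phi$ is an equivalence for every $V$ if and only if $\cC^1_U$ is a locally finite abelian category.
\item $\cC^1_{U\otimes V}$ is abelian if and only if $\cC^1_U$ and $\cC^1_V$ are abelian and $\Phi$ is an equivalence. In this case $\cC^1_{U\otimes V}$ is the Deligne tensor product of $\cC^1_U$ and $\cC^1_V$.
\end{enumerate}
\end{cor}

For instance, $\Phi$ is an equivalence for every $V$ if $U$ is a Virasoro vertex operator algebra \cite{CJORY}, or the affine vertex operator algebra of a simple Lie algebra at a level $k$ with $k+h^\vee\notin\QQ_{\geq0}$ \cite{KL} (see also \cite[Section 1.2]{McR2}). At any non-critical level, one of the two affine algebras acting on chiral differential operators is of this kind, so the theorem covers that motivating example of \cite{MN}. In Section \ref{sec:examples} we also give examples satisfying (b) but not (a).

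The guess above is false in general, and it fails in a strong way.

\begin{thm}\label{thm:counter}
There is a vertex operator algebra $U$ of CFT type, strongly generated by two vectors, such that $\cC^1_U$ is not abelian, and such that some non-zero $X\in\cC^1_{U\otimes U}$ satisfies $\Hom_{U\otimes U}(M\otimes W,X)=0$ for all $M,W\in\cC^1_U$.
\end{thm}

So in general one cannot build $\cC^1_{U\otimes V}$ from the modules $M\otimes W$ by taking colimits. Our last main result shows that one should use maps \emph{into} these modules instead. It has no hypotheses at all.

\begin{thm}\label{thm:general}
Let $U$ and $V$ be arbitrary vertex operator algebras.
\begin{enumerate}
\item The functor $X\mapsto\Hom_{U\otimes V}(X,-\otimes-)$ is an anti-equivalence from $\cC^1_{U\otimes V}$ to the category of bilinear functors $\cC^1_U\times\cC^1_V\to\Vect$ which are corepresentable in each variable and bounded, in the sense of Definition \ref{def:G}.
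\item Any linear braided monoidal equivalences $F:\cC^1_U\to\cC^1_{\til U}$ and $G:\cC^1_V\to\cC^1_{\til V}$ induce a braided monoidal equivalence $\cC^1_{U\otimes V}\to\cC^1_{\til U\otimes\til V}$ which sends $M\otimes W$ to $F(M)\otimes G(W)$. It preserves twists if $F$ and $G$ do.
\end{enumerate}
\end{thm}

The description in (1) is modeled on the tensor product of complete lattices by Galois connections (see \cite{JT}). Its proof rests on a simple observation. The modes of $U$ acting on a finitely generated module $M$ form an algebra whose projective modules are built from submodules of sums of copies of $M$, as in \cite[Proposition 2.14]{De}, and whose basic injective modules are \emph{quotients} of such sums. The projectives may fail to be $C_1$-cofinite when $M$ is, but the injectives never do. For (2), we regard a $U\otimes V$-module as a $V$-module inside $\cC^1_U$, and express the associativity isomorphisms through series that converge in finite-dimensional morphism spaces of $\cC^1_U$.

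Two questions remain. We do not know whether the Noetherian condition in (b) is automatic when $\cC^1_U$ and $\cC^1_V$ are both abelian of infinite length. Also, our examples with non-abelian $\cC^1_U$ are not simple, and we do not know whether simple examples exist.

\section{Preliminaries}

All categories and functors in this paper are $\CC$-linear.

\subsection{Finitely cocomplete categories}\label{subsec:kelly}

A category is \emph{finitely cocomplete} if it has finite direct sums and cokernels, and a functor is \emph{right exact} if it preserves cokernels. For essentially small finitely cocomplete categories $\cU$ and $\cV$, let $\cL$ be the category of bilinear functors $\cU^{\mathrm{op}}\times\cV^{\mathrm{op}}\to\Vect$ which take right exact sequences in either variable to left exact sequences. It contains the functors
\[
M\odot W=\Hom(-,M)\otimes\Hom(-,W),
\]
and $\Hom_\cL(M\odot W,F)=F(M,W)$ by Yoneda's lemma.

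\begin{thm}[{\cite[Chapter 6]{Ke}, \cite[Section 2.4]{LF}}]\label{thm:kelly}
The category $\cL$ is cocomplete. Let $\cU\otimes\cV$ be the closure of the objects $M\odot W$ under finite colimits in $\cL$. For any finitely cocomplete $\cE$, composition with $\odot$ is an equivalence from right exact functors $\cU\otimes\cV\to\cE$ to bilinear functors $\cU\times\cV\to\cE$ that are right exact in each variable.
\end{thm}

If $\cU$, $\cV$, and $\cU\otimes\cV$ are abelian, this says that $\cU\otimes\cV$ is a Deligne tensor product. Suppose $\cU$ and $\cV$ are braided monoidal with products that are right exact in each variable. Applying Theorem \ref{thm:kelly} in several variables, we see that $\cU\otimes\cV$ is a category of the same kind with $\odot$ braided monoidal. Likewise, if $\cE$ is such a category and the given functor $\cU\times\cV\to\cE$ is braided monoidal, then so is the induced functor $\cU\otimes\cV\to\cE$. The same applies to twists.

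\subsection{Vertex operator algebras and $C_1$-cofinite modules}

Vertex operator algebras are non-zero and as in \cite{FLM, LL}; negative conformal weights are allowed. A \emph{generalized module} is a weak module which is the direct sum of its generalized $L(0)$-eigenspaces, called weight spaces. A \emph{module} will mean a grading-restricted generalized module: its weight spaces are finite dimensional, and its weights in each coset of $\ZZ$ are bounded below. The weights of a finitely generated module lie in finitely many sets $h+\NN$, and morphism spaces between such modules are finite dimensional. We write $W'$ for the graded dual of $W$ and $\overline W$ for the product of its weight spaces, and we extend module maps to $\overline W$ without change of notation.

A $V$-module $W$ is \emph{$C_1$-cofinite} if $C_1(W)=\mathrm{span}\{v_{-1}w\mid\wt v>0\}$ has finite codimension. Induction on weight then shows that $W$ is spanned by the vectors
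\begin{equation}\label{eqn:span}
v^{(1)}_{-1}\cdots v^{(r)}_{-1}t,\qquad \wt v^{(i)}>0,\quad t\in T,
\end{equation}
for a finite-dimensional graded subspace $T$. The category $\cC^1_V$ of these modules contains $V$. It is closed under quotients and extensions, because $W\mapsto W/C_1(W)$ is right exact.

For a (logarithmic) intertwining operator $\cY$ of type $\binom{W_3}{W_1\,W_2}$, let $\cY(\cdot,e^\zeta)$ denote the result of substituting $\zeta$ for $\log x$; for positive real arguments we take $\zeta$ real. By \cite[Proposition 4.8]{HLZ}, this substitution is a bijection onto the \emph{$P(z)$-intertwining maps}, $z=e^\zeta$. These are the linear maps $I:W_1\otimes W_2\to\overline{W_3}$ satisfying the Jacobi identity for all $v\in V$. The Jacobi identity for $v$ says that for all $w_1,w_2$ and $w'\in W_3'$, the series
\begin{equation}\label{eqn:three}
\begin{gathered}
\langle w',I(w_1\otimes Y(v,t)w_2)\rangle,\qquad\langle w',I(Y(v,t-z)w_1\otimes w_2)\rangle,\\
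\langle w',Y(v,t)I(w_1\otimes w_2)\rangle
\end{gathered}
\end{equation}
are the expansions at $0$, $z$, and $\infty$ of a single element of $\CC[t^{\pm1},(t-z)^{-1}]$. We will use the following results, which hold for every vertex operator algebra $V$.

\begin{thm}[{\cite[Theorem 1.2]{Hu}, \cite{HLZ, Mi}}]\label{thm:huang}
Any $W_1,W_2\in\cC^1_V$ have a fusion product $W_1\tens W_2\in\cC^1_V$, equipped with an intertwining operator $\cY_{W_1,W_2}$ which is universal among those with target in $\cC^1_V$. The weight components of the vectors $\cY_{W_1,W_2}(w_1,e^\zeta)w_2$ span $W_1\tens W_2$, and $\tens$ is right exact in each variable. The category $\cC^1_V$ is braided monoidal with twist $\theta=e^{2\pi iL(0)}$. Writing $\cY$ for all universal intertwining operators, its left unit, braiding, and associativity isomorphisms satisfy
\begin{gather}
l\,\cY(v,x)w=Y(v,x)w,\qquad\cR\,\cY(w_1,x)w_2=e^{xL(-1)}\cY(w_2,e^{\pi i}x)w_1,\label{eqn:unit_braid}\\
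\cA\,\cY(w_1,r_1)\cY(w_2,r_2)w_3=\cY(\cY(w_1,r_0)w_2,r_2)w_3,\label{eqn:assoc}
\end{gather}
where $r_1>r_2>r_0=r_1-r_2>0$. The product and the iterate in \eqref{eqn:assoc} converge absolutely, and the weight components of such products span $W_1\tens(W_2\tens W_3)$.
\end{thm}

By universality, all products and iterates of intertwining maps among $C_1$-cofinite modules converge absolutely at these points. To handle negative weights we will need a lemma of Li \cite[Section 3]{Li2} (see also \cite{GN}); we include the short proof.

\begin{lemma}\label{lem:li}
Let $W$ be a weak $V$-module and $C_n(W)=\mathrm{span}\{v_{-n}w\mid v\in V,\,w\in W\}$ for $n\geq2$. Any product of $2^{n-2}$ modes $v_{-k}$ with $k\geq2$ maps $W$ into $C_n(W)$.
\end{lemma}
\begin{proof}
Since $kv_{-k-1}=(L(-1)v)_{-k}$, we have $v_{-k}W\subseteq C_n(W)$ for $k\geq n$. This settles $n=2$. For $k\geq1$, the commutator formula gives $[u_{-k},v_{-n}]W\subseteq C_{n+1}(W)$, so $u_{-k}$ preserves every $C_n(W)$. In the iterate formula
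\[
(u_{-1}v)_{-2n+1}w=\sum_{i\geq0}\big(u_{-1-i}v_{-2n+1+i}+v_{-2n-i}u_i\big)w,
\]
every term other than $u_{-n}v_{-n}w$ therefore lies in $C_{n+1}(W)$. Hence $u_{-n}C_n(W)\subseteq C_{n+1}(W)$. Now let $a$ and $b$ be products of $2^{n-2}$ modes as in the statement. By induction $bw=\sum_j u^{(j)}_{-n}w_j$, and then $abw\equiv\sum_j u^{(j)}_{-n}aw_j\equiv0$ modulo $C_{n+1}(W)$.
\end{proof}

\subsection{The algebra of modes acting on a module}

\begin{defn}
A non-empty full subcategory $\cU$ of $U$-modules is \emph{admissible} if its objects are finitely generated and it is closed under isomorphisms, finite direct sums, and quotients.
\end{defn}

For example, $\cC^1_U$ is admissible. An admissible category is essentially small and finitely cocomplete, its cokernels are the usual ones, and its epimorphisms are the surjections. It is abelian if and only if it is closed under submodules. Indeed, if $\cU$ is abelian and $N\subseteq M\in\cU$, then $M\to M/N$ is the cokernel of a morphism in $\cU$, whose image must be $N$. In this case every object is Noetherian, and $\cU$ is locally finite exactly when every object has finite length.

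Fix a finitely generated $U$-module $M=\bigoplus_hM_{[h]}$. Let $e_kAe_h\subseteq\Hom_\CC(M_{[h]},M_{[k]})$ be spanned by the restrictions of all products of modes of total degree $k-h$. Then $A=A_M=\bigoplus_{h,k}e_kAe_h$ is an algebra with idempotents $e_h$, and each $e_kAe_h$ is finite dimensional. By an $A$-module we mean one with $N=\bigoplus_he_hN$. Set
\[
P_h=Ae_h,\qquad I_h=\bigoplus_k(e_hAe_k)^*.
\]
A generalized $U$-module $N$ is \emph{subordinate} to $M$ if for all $h$, each homogeneous polynomial in the modes that kills $M_{[h]}$ also kills $N_{[h]}$. Subquotients of direct sums of copies of $M$ are subordinate. Any generalized module $N$ has a largest subordinate quotient $N^M$, obtained by imposing these relations.

\begin{lemma}\label{lem:modes}
\begin{enumerate}
\item $P_h$ is a submodule, and $I_h$ is a quotient, of $M\otimes M_{[h]}^*$.
\item Generalized modules subordinate to $M$ are the same as $A$-modules, and for these $\Hom(P_h,N)=N_{[h]}$ and $\Hom(N,I_h)=N_{[h]}^*$.
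\item If $L$ and $N$ are grading restricted and subordinate to $M$, then composition gives
\[
\Hom(L,N)\cong\Nat\big(\Hom(N,I_\bullet),\Hom(L,I_\bullet)\big),
\]
where naturality is with respect to all homomorphisms $I_h\to I_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
By definition $Ae_h\subseteq\Hom_\CC(M_{[h]},M)$. The $A$-linear map $M\otimes M_{[h]}^*\to I_h$ given by $m\otimes\mu\mapsto(a\mapsto\mu(am))$ is surjective, since in weight $k$ it is the transpose of the inclusion $e_hAe_k\subseteq\Hom_\CC(M_{[k]},M_{[h]})$. This proves (1). A subordinate module is clearly an $A$-module. Conversely, an $A$-module is a quotient of a direct sum of modules $P_h$, so it is a subordinate generalized module by (1). The formula for $\Hom(P_h,N)$ is clear, and $\mu\in N_{[h]}^*$ corresponds to the map $n\mapsto(a\mapsto\mu(an))$ from $N$ to $I_h$. In particular $\Hom(I_h,I_k)=e_hAe_k$. So the right side of (3) is the space of right $A$-module maps $N'\to L'$, and (3) is graded duality.
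\end{proof}

Thus if $M$ lies in an admissible category $\cU$, then so do all the $I_h$. So do the $P_h$ if $\cU$ is abelian.

\section{Kelly tensor products}

Throughout this section, $\cU$ and $\cV$ are admissible categories of $U$- and $V$-modules.

\subsection{The category $\cD(\cU,\cV)$}

The operators $L_U(0)$ and $L_V(0)$ preserve the finite-dimensional weight spaces of a $U\otimes V$-module $X$, so $X$ is bigraded. We write $X_{[h]}$ for the generalized eigenspaces of $L_U(0)$, which are $V$-modules, and $X^{[k]}$ for those of $L_V(0)$, which are $U$-modules. Accordingly, weight spaces of $V$-modules are written $W^{[k]}$. For a finite set $S\subset\CC$ we put $X_{[S]}=\bigoplus_{h\in S}X_{[h]}$, and similarly for $X^{[S]}$.

\begin{defn}
$\cD=\cD(\cU,\cV)$ is the category of finitely generated $U\otimes V$-modules $X$ such that $X^{[k]}\in\cU$ and $X_{[h]}\in\cV$ for all $h,k\in\CC$.
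\end{defn}

This is an admissible category which contains $M\otimes W$ for $M\in\cU$ and $W\in\cV$. So by Theorem \ref{thm:kelly} there is a right exact functor
\[
\Phi:\cU\otimes\cV\longrightarrow\cD,\qquad\Phi(M\odot W)=M\otimes W.
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item For $M\in\cU$, $W\in\cV$, and any modules $N$ and $Q$, we have $\Hom(M\otimes W,N\otimes Q)=\Hom(M,N)\otimes\Hom(W,Q)$.
\item As a $U$-module, any $X\in\cD$ is a quotient of a direct sum of copies of a single $M\in\cU$; similarly for $V$.
\item If $\cU$ is abelian, then every object of $\cD$ is a quotient of some $M\otimes W$.
\end{enumerate}
\end{lemma}
\begin{proof}
The left side of (1) is $\Hom_V(W,\Hom_U(M,N\otimes Q))$, and $\Hom$ out of a finitely generated module commutes with direct sums (compare \cite[Proposition 2.10]{McR1}). For (2), take $M=X^{[S]}$ containing generators of $X$; then $X$ is the sum of the images of $M$ under products of modes of $V$. For (3), let $A=A_M$ with $M$ as in (2), choose $S$ so that $X_{[S]}$ generates $X$, and set $e=\sum_{h\in S}e_h$. The action map $Ae\otimes X_{[S]}\to X$ is surjective, and $Ae\in\cU$.
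\end{proof}

\begin{remark}
When $\cU$ and $\cV$ are locally finite abelian, part (3) and \cite[Propositions 3.2 and 3.3]{McR1} show that $\cD(\cU,\cV)$ is the category with the same name in \cite{McR1}. Thus Theorem \ref{thm:criterion} below contains \cite[Theorem 1.1]{McR1}.
\end{remark}

The next theorem extends \cite[Theorem 3.7]{McR1}, where $U$ and $V$ are $\NN$-graded and both categories are locally finite abelian. The last step of the proof follows the argument given there.

\begin{thm}\label{thm:C1}
For any $U$ and $V$, we have $\cD(\cC^1_U,\cC^1_V)=\cC^1_{U\otimes V}$.
\end{thm}
\begin{proof}
Let $X\in\cD(\cC^1_U,\cC^1_V)$, and write $C_1^U(X)$, $C_1^V(X)$ for the $C_1$-subspaces of $X$ as a $U$- and as a $V$-module. Both lie in $C_1(X)$. By Lemma \ref{lem:basic}(2), $X=X_{[S]}+C_1^U(X)$ for some finite $S$. Since $X_{[S]}$ is a $C_1$-cofinite $V$-module, $X$ is $C_1$-cofinite.

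Conversely, let $X\in\cC^1_{U\otimes V}$, with $T$ as in \eqref{eqn:span}. Let $\fg$ be the span of the operators $u_{-n}$ and $v_{-n}$ on $X$, for $u\in U$, $v\in V$, and $n\geq1$. By the commutator formula, $\fg$ is a graded Lie algebra in which the operators with $n\geq2$ span an ideal $\fm$. For $b\in X$,
\[
(u\otimes v)_{-1}b=\sum_{j\in\ZZ}u_{-1-j}v_{-1+j}b\in u_{-1}v_{-1}b+\fm X.
\]
Thus \eqref{eqn:span} gives $X=\mathsf U(\fg)T+\fm X$, where $\mathsf U$ denotes the enveloping algebra. By iteration, $X=\mathsf U(\fg)T+\fm^rX$ for all $r$. The real parts of the weights of $C_n(X)$ have a lower bound that tends to infinity with $n$, so Lemma \ref{lem:li} implies $X=\mathsf U(\fg)T$.

The positive-degree part of $\fg$ is the sum of two commuting subalgebras $\fg^U_+$ and $\fg^V_+$, spanned by the $u_{-1}$ and the $v_{-1}$ with $u$ and $v$ of positive weight. The space $\mathsf U(\fg_{\leq0})T$ lies in a finite sum $T_1$ of weight spaces of $X$. By the Poincar\'e--Birkhoff--Witt theorem, $X=\mathsf U(\fg^U_+)\mathsf U(\fg^V_+)T_1$, and hence
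\[
X^{[k]}=\mathsf U(\fg^U_+)\big(\mathsf U(\fg^V_+)T_1\big)^{[k]}.
\]
The space $(\mathsf U(\fg^V_+)T_1)^{[k]}$ is finite dimensional, so $X^{[k]}\in\cC^1_U$. Symmetrically $X_{[h]}\in\cC^1_V$.
\end{proof}

\subsection{$\cD(\cU,\cV)$ as a category of bifunctors}

The following definition involves only the abstract linear categories $\cU$ and $\cV$.

\begin{defn}\label{def:G}
$\cG(\cU,\cV)$ is the category of bilinear functors $H:\cU\times\cV\to\Vect$ for which there are $M\in\cU$ and $W\in\cV$ with these properties:
\begin{itemize}
\item For each $Q\in\cV$, $H(-,Q)\cong\Hom(L_Q,-)$, where $L_Q\in\cU$ is an epimorphic image of some $M^{\oplus n}$.
\item For each $N\in\cU$, $H(N,-)\cong\Hom(R_N,-)$, where $R_N\in\cV$ is an epimorphic image of some $W^{\oplus n}$.
\end{itemize}
We say that $H$ is \emph{bounded} by $(M,W)$.
\end{defn}

\begin{thm}\label{thm:reconstruct}
Set $H_X(N,Q)=\Hom_{U\otimes V}(X,N\otimes Q)$. Then $X\mapsto H_X$ is an anti-equivalence $\cD(\cU,\cV)\to\cG(\cU,\cV)$.
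\end{thm}
\begin{proof}
We first check that $H_X\in\cG(\cU,\cV)$. Given $Q$, let $L_Q$ be the quotient of the generalized $U$-module $\bigoplus_k(Q^{[k]})^*\otimes X^{[k]}$ by the relations $(\mu\circ v_n)\otimes b=\mu\otimes v_nb$. A map $L_Q\to N$ is the same as a collection of $U$-module maps $X^{[k]}\to N\otimes Q^{[k]}$ commuting with the modes of $V$, that is, an element of $H_X(N,Q)$. If $M=X^{[S]}$ generates $X$, then $L_Q$ is a quotient of $\bigoplus_{k\in S}(Q^{[k]})^*\otimes X^{[k]}$, and so of some $M^{\oplus n}$. The other variable is symmetric.

Now let $H$ be bounded by $(M,W)$. Let $I_h\in\cU$ and $J_k\in\cV$ be the modules of Lemma \ref{lem:modes} attached to $A=A_M$ and $B=A_W$. By functoriality,
\begin{equation}\label{eqn:X(H)}
X=\bigoplus_{h,k}H(I_h,J_k)^*
\end{equation}
is an $A\otimes B$-module. It is a quotient of a direct sum of modules $Ae_h\otimes Be_k$, so it is a generalized $U\otimes V$-module, and it is grading restricted because $M\otimes W$ is. By Lemma \ref{lem:modes}(2), $X^{[k]}\cong L_{J_k}$ and $X_{[h]}\cong R_{I_h}$. If $M_{[S]}$ generates $M$, it follows that $X$ is generated by the finitely generated $V$-module $X_{[S]}$. Thus $X\in\cD$.

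Suppose $N\in\cU$ and $Q\in\cV$ are subordinate to $M$ and $W$. Lemma \ref{lem:modes}(3) gives
\[
H(N,Q)\cong\Nat\big(\Hom(N,I_\bullet),H(I_\bullet,Q)\big),\quad H(I_h,Q)\cong\Nat\big(\Hom(Q,J_\bullet),H(I_h,J_\bullet)\big).
\]
Combining these, we get natural isomorphisms
\begin{equation}\label{eqn:codense}
H(N,Q)\cong\Nat\big(\Hom(N,I_\bullet)\otimes\Hom(Q,J_\bullet),H(I_\bullet,J_\bullet)\big)\cong\Hom(X,N\otimes Q),
\end{equation}
since the middle space consists of the right $A\otimes B$-module maps $(N\otimes Q)'\to X'$. For arbitrary $N\in\cU$, let $N_M$ be the image of $M\otimes\Hom(M,N)\to N$. It lies in $\cU$, is subordinate to $M$, and is functorial in $N$. Define $Q_W$ in the same way. Any map from a quotient of $M^{\oplus n}$ to $N$ lands in $N_M$, and similarly for $Q$. Therefore
\begin{equation}\label{eqn:trace}
H(N_M,Q_W)\cong H(N,Q),\qquad H_X(N_M,Q_W)\cong H_X(N,Q).
\end{equation}
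So $H\cong H_X$, which proves essential surjectivity.

Finally, for $X,Y\in\cD$, choose $(M,W)$ bounding both $H_X$ and $H_Y$, with $X$ and $Y$ subordinate to $M$ and to $W$. Then $H_X(I_h,J_k)=(X_{[h]}^{[k]})^*$, so \eqref{eqn:X(H)} recovers $X$ from $H_X$, and likewise $Y$. Restriction to the pairs $(I_h,J_k)$ thus defines a map $\Nat(H_Y,H_X)\to\Hom(X,Y)$ which is left inverse to $g\mapsto H_g$. It is injective by \eqref{eqn:codense} and \eqref{eqn:trace}, so it is bijective.
\end{proof}

\begin{cor}\label{cor:transport}
Let $F:\cU\to\til\cU$ be an equivalence with an admissible category of $\til U$-modules. Let $\widehat F(X)=\bigoplus_kF(X^{[k]})$, with each mode $v_n$ of $V$ acting by $F(v_n)$. Then $\widehat F$ is an equivalence $\cD(\cU,\cV)\to\cD(\til\cU,\cV)$, and $\widehat F(M\otimes W)\cong F(M)\otimes W$.
\end{cor}
\begin{proof}
With $(M,W)$ chosen as in the last paragraph, $X=\bigoplus_kL_{J_k}$, where $V$ acts through the functoriality of $L_Q$ in $Q$. The functor $H_X\circ(F^{-1}\times\mathrm{Id})$ is bounded by $(F(M),W)$ and is corepresented in its first variable by the objects $F(L_Q)$. So the module \eqref{eqn:X(H)} attached to it is $\widehat F(X)$, which therefore lies in $\cD(\til\cU,\cV)$. The functor $\widehat{F^{-1}}$ is a quasi-inverse, and the last assertion is clear.
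\end{proof}

\subsection{$\cD(\cU,\cV)$ as a Kelly tensor product}

We begin with the obstruction to full faithfulness.

\begin{prop}\label{prop:necessary}
If $\cU$ and $\cV$ are closed under extensions and neither is abelian, then $\Phi$ is not fully faithful.
\end{prop}
\begin{proof}
Choose $M\in\cU$ with a submodule $K\notin\cU$, and let $p:M\to M^\circ=M/K$ be the projection. For $N\in\cU$, let $C(N)$ be the quotient of $\Hom(N,M^\circ)$ by the maps which lift to $M/K_0$ for some submodule $K_0\subseteq K$ with $K_0\in\cU$. These maps form a subfunctor, since the submodules $K_0$ form a directed set. We make two observations.

First, $\mathrm{Id}_{M^\circ}$ is non-zero in $C(M^\circ)$. Otherwise some $M/K_0\to M^\circ$ splits. Then $K/K_0\in\cU$, and so $K\in\cU$.

Second, if $N_1\to N_2\to N_3\to0$ is exact, then $C(N_3)\to C(N_2)$ is injective. Indeed, suppose the pullback of $f:N_3\to M^\circ$ to $N_2$ lifts to $M/K_0$. The image of $N_1$ under the lift is $K_1/K_0$ for some $K_1\subseteq K$. Then $K_1\in\cU$ by closure under extensions, and $f$ lifts to $M/K_1$.

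Construct $q:W\to W^\circ$ and $C'$ in the same way for $\cV$, and set
\[
F=\ker\big(M^\circ\odot W^\circ\longrightarrow C\otimes C'\big),
\]
the kernel being taken pointwise. By the second observation $F\in\cL$. Now $M^\circ\otimes W^\circ$ is the pushout of $M^\circ\otimes W\leftarrow M\otimes W\to M\otimes W^\circ$. If the right exact functor $\Phi$ were fully faithful, the corresponding square formed with $\odot$ would be a pushout in $\cL$, so that
\[
F(M^\circ,W^\circ)=F(M^\circ,W)\times_{F(M,W)}F(M,W^\circ).
\]
The right side contains $(\mathrm{Id}\otimes q,p\otimes\mathrm{Id})$. This can only come from $\mathrm{Id}\otimes\mathrm{Id}$, which is not in $F(M^\circ,W^\circ)$ by the first observation.
\end{proof}

For the rest of this section $\cU$ is abelian, while $\cV$ is an arbitrary admissible category. For $M\in\cU$, the modules $P_h=A_Me_h$ now lie in $\cU$. Any $N\in\cU$ subordinate to $M$ is the cokernel of a map between finite direct sums of them, since $N$ and all submodules of such sums are finitely generated. If $X$ is a $U\otimes V$-module subordinate to $M$, then
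\begin{equation}\label{eqn:adj}
\Hom(N\otimes Q,X)=\Hom(N^M\otimes Q,X),\qquad\Hom(P_h\otimes Q,X)=\Hom_V(Q,X_{[h]}).
\end{equation}

\begin{prop}\label{prop:ff}
If $\cU$ is abelian, then $\Phi$ is fully faithful.
\end{prop}
\begin{proof}
Define $\Psi:\cD\to\cL$ by $\Psi X=\Hom(-\otimes-,X)$. We claim that $\Psi$ is right exact. Given a right exact sequence in $\cD$, choose $M\in\cU$ to which its three terms are subordinate, and let $X$ be any of them. We compute $\Hom_\cL(\Psi X,F)$ for $F\in\cL$.

Let $\cU_M\subseteq\cU$ consist of the objects subordinate to $M$. The functor $N\mapsto N^M$ is left adjoint to the inclusion of $\cU_M$. So by the first formula in \eqref{eqn:adj}, a natural transformation $\Psi X\to F$ defined on $\cU_M\times\cV$ extends uniquely to $\cU\times\cV$. Both functors are left exact, and objects of $\cU_M$ have finite presentations by the projective objects $P_h$. So a natural transformation defined on the pairs $(P_h,Q)$ extends uniquely to $\cU_M\times\cV$. Since $X_{[h]}\in\cV$, the second formula in \eqref{eqn:adj} and Yoneda's lemma now give
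\[
\Hom_\cL(\Psi X,F)=\ker\Big(\prod_hF(P_h,X_{[h]})\longrightarrow\prod_{h,k}\ \prod_{a\in e_kAe_h}F(P_k,X_{[h]})\Big).
\]
Here $(s_h)_h$ maps to $F(\rho_a,\mathrm{Id})s_h-F(\mathrm{Id},a)s_k$, where $\rho_a:P_k\to P_h$ is right multiplication by $a$. This formula is natural in $X$. Its right side takes our right exact sequence to a left exact one, because $X\mapsto X_{[h]}$ is right exact. The claim follows.

For $Z\in\cU\otimes\cV$, applying $\Phi$ to morphisms gives a natural map $Z\to\Psi\Phi Z$, with components
\[
\Hom(N\odot Q,Z)\longrightarrow\Hom(N\otimes Q,\Phi Z).
\]
It is an isomorphism for $Z=M\odot W$ by Lemma \ref{lem:basic}(1), and hence for all $Z$ because $\Psi\Phi$ is right exact. So $\Hom(Z',Z)\to\Hom(\Phi Z',\Phi Z)$ is bijective for $Z'=N\odot Q$, and hence for all finite colimits of such objects, that is, for all $Z'$.
\end{proof}

\begin{prop}\label{prop:image}
Suppose $\cU$ is abelian, and let $X=(M\otimes W)/K$ with $M\in\cU$ and $W\in\cV$. Then $X$ is in the essential image of $\Phi$ if and only if $K$ is generated by $K_{[S]}$ for some finite set $S$.
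\end{prop}
\begin{proof}
Suppose $K_{[S]}$ generates $K$. Enlarge $S$ so that $M$ has a presentation by modules $P_h$ with $h\in S$, and set $A=A_M$ and $e=\sum_{h\in S}e_h$. The functor $TY=Ae\otimes_{eAe}eY$ is right exact on $A$-modules. The natural map $TY\to Y$ is bijective for $Y=P_h$ with $h\in S$, hence for $Y=M$ and $Y=M\otimes W$, and it is surjective for $Y=K$. So it is bijective for $Y=X$. Thus $X$ is the cokernel of a morphism
\[
Ae\otimes(eAe\otimes X_{[S]})\longrightarrow Ae\otimes X_{[S]}.
\]
Both terms are tensor products of an object of $\cU$ with an object of $\cV$. As $\Phi$ is full and right exact, $X$ is in its essential image.

Conversely, for finite $S$ let $p_S:M\otimes W\to Y_S$ be the quotient by the submodule generated by $K_{[S]}$. For $Z\in\cD$ consider the map
\[
\gamma_Z:\varinjlim_S\Hom(Z,Y_S)\longrightarrow\Hom(Z,X).
\]
The objects $Z$ for which $\gamma_Z$ is bijective are closed under finite colimits. They include $P_h\otimes Q$ by \eqref{eqn:adj}, since $(Y_S)_{[h]}=X_{[h]}$ once $h\in S$. So they include $N^M\otimes Q$, then $N\otimes Q$ by \eqref{eqn:adj}, and then the whole essential image of $\Phi$. If $X$ is in this image, $\mathrm{Id}_X$ therefore lifts to some $s:X\to Y_S$. Let $p:M\otimes W\to X$ be the projection. Since $\gamma_{M\otimes W}$ is injective, $s\circ p=p_S$ after enlarging $S$. Then $p_S$ kills $K$, so $K_{[S]}$ generates $K$.
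\end{proof}

\begin{thm}\label{thm:criterion}
Suppose $\cU$ is abelian. Then $\Phi$ is an equivalence if and only if $\cU$ is locally finite or every object of $\cD$ is Noetherian. If $\Phi$ is an equivalence and $\cV$ is also abelian, then $\cD$ is abelian.
\end{thm}
\begin{proof}
By Lemma \ref{lem:basic}(3) and the last two propositions, $\Phi$ is an equivalence if and only if
\begin{equation}\label{eqn:star}
\text{every submodule $K$ of every $M\otimes W$ is generated by some $K_{[S]}$.}
\end{equation}
This certainly holds if the modules $M\otimes W$ are Noetherian. If $M$ has finite length, choose $S$ to contain a weight of each composition factor of $M$. Then any non-zero subquotient of a direct sum of copies of $M$ has a weight in $S$. Applying this to the quotient of $K$ by the submodule generated by $K_{[S]}$ gives \eqref{eqn:star}.

Conversely, assume \eqref{eqn:star}, and suppose some $M\in\cU$ has infinite length. Since $M$ is Noetherian, it has a strictly descending chain of submodules $M_1\supset M_2\supset\cdots$. Passing to a quotient, we may assume $\bigcap_iM_i=0$. If some $W\in\cV$ had a strictly ascending chain $W_1\subset W_2\subset\cdots$, we could form
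\[
K=\sum_iM_i\otimes W_i\subseteq M\otimes W.
\]
For any finite $S$ there is $n$ with $(M_i)_{[S]}=0$ for $i>n$. Then $K_{[S]}\subseteq M\otimes W_n$, while $K\not\subseteq M\otimes W_n$, contradicting \eqref{eqn:star}. So all objects of $\cV$ are Noetherian. Now for any $K$ and $S$ as in \eqref{eqn:star}, the $V$-module $K_{[S]}\subseteq M_{[S]}\otimes W$ is finitely generated, and hence so is $K$. Thus all objects of $\cD$ are Noetherian.

Finally, suppose \eqref{eqn:star} holds and $\cV$ is abelian. Then $K_{[S]}\in\cV$, and $K$ is a quotient of $A_Me\otimes K_{[S]}$ with $e=\sum_{h\in S}e_h$. So $K\in\cD$, and $\cD$ is closed under submodules by Lemma \ref{lem:basic}(3).
\end{proof}

\section{Braided monoidal categories for tensor product vertex operator algebras}

We now take $\cU=\cC^1_U$ and $\cV=\cC^1_V$, so that $\cD=\cC^1_{U\otimes V}$ by Theorem \ref{thm:C1}. All three categories are braided monoidal by Theorem \ref{thm:huang}. We mark the structure of $\cU$ with the letter $U$, as in $\tens_U$, $\cY^U$, and $\cA^U$.

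\subsection{Fusion products}

\begin{defn}
For $X_1,X_2,X_3\in\cD$, an \emph{intertwining family} of type $\binom{X_3}{X_1\,X_2}$ is a collection $f$ of $U$-module maps
\[
f^k_{k_1,k_2}:X_1^{[k_1]}\tens_UX_2^{[k_2]}\longrightarrow X_3^{[k]}
\]
such that for all homogeneous $v\in V$ and all $p,q\in\ZZ$,
\begin{equation}\label{eqn:family}
\sum_{s\geq0}\binom ps f\circ(v_{q+s}\tens_U\mathrm{Id})=\sum_{s\geq0}(-1)^s\binom qs\big(v_{p+q-s}\circ f-(-1)^qf\circ(\mathrm{Id}\tens_Uv_{p+s})\big).
\end{equation}
\end{defn}

Here the modes of $V$ are regarded as morphisms in $\cU$. Each component of \eqref{eqn:family} is a finite linear relation in a morphism space of $\cU$. Let $\pi^{[k]}$ and $\pi_{[h]}$ denote the projections onto generalized eigenspaces of $L_V(0)$ and $L_U(0)$.

\begin{lemma}\label{lem:family}
Intertwining operators $\cY$ of type $\binom{X_3}{X_1\,X_2}$ correspond bijectively to intertwining families $f$, via
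\[
\pi^{[k]}\cY(b_1,1)b_2=f^k_{k_1,k_2}\,\cY^U(b_1,1)b_2\qquad\text{for }b_i\in X_i^{[k_i]}.
\]
\end{lemma}
\begin{proof}
A linear map $I:X_1\otimes X_2\to\overline{X_3}$ satisfies the Jacobi identity at $z=1$ for all $u\otimes\vac$ exactly when each component $X_1^{[k_1]}\otimes X_2^{[k_2]}\to\overline{X_3^{[k]}}$ is a $P(1)$-intertwining map for $U$. Such a component is $f^k_{k_1,k_2}\cY^U(\cdot,1)$ for a unique $f^k_{k_1,k_2}$. The Jacobi identity for $\vac\otimes v$, written in modes, is then \eqref{eqn:family}. It remains to deduce the Jacobi identity for $u\otimes v$ from these two cases.

Let $\rho(b_1,b_2,b')\in\CC[t^{\pm1},(t-1)^{-1}]$ be the function whose expansions are the series \eqref{eqn:three} for $u\otimes\vac$. If we fix the $L_U(0)$-weights of $b_1,b_2,b'$, its pole orders at $0,1,\infty$ are bounded. So $\rho$ takes values in a finite-dimensional space $E$. Since $U$ and $V$ commute, each Laurent coefficient of $\rho$ is a trilinear form satisfying the Jacobi identity for $\vac\otimes v$, and these coefficients span $E^*$. We thus obtain an element of $E\otimes\CC[s^{\pm1},(s-1)^{-1}]$ whose expansions at $(0,0)$, $(1,1)$, and $(\infty,\infty)$ are the series \eqref{eqn:three} with $Y(u,t)Y(v,s)$ in place of a single vertex operator. Setting $s=t$ gives the Jacobi identity for $u\otimes v$.
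\end{proof}

The next statement goes back to \cite{ADL} at the level of fusion rules, and it is close to \cite[Theorems 4.3 and 4.7]{McR1}. Theorem \ref{thm:reconstruct} gives a short proof.

\begin{prop}\label{prop:monoidal}
The functor $\otimes:\cC^1_U\times\cC^1_V\to\cC^1_{U\otimes V}$ is braided monoidal and preserves twists.
\end{prop}
\begin{proof}
The intertwining operator $\cY_{M_1,M_2}\otimes\cY_{W_1,W_2}$ induces a natural map
\[
\kappa:(M_1\otimes W_1)\tens(M_2\otimes W_2)\longrightarrow(M_1\tens_UM_2)\otimes(W_1\tens_VW_2).
\]
Let $N\in\cU$ and $Q\in\cV$. Because $\Hom(M_1\tens_UM_2,N)$ is finite dimensional, the space of intertwining families of type $\binom{N\otimes Q}{M_1\otimes W_1\ M_2\otimes W_2}$ is its tensor product with the space of $P(1)$-intertwining maps $W_1\otimes W_2\to\overline Q$. By Lemmas \ref{lem:family} and \ref{lem:basic}(1), $H_\kappa$ is therefore an isomorphism, and then so is $\kappa$ by Theorem \ref{thm:reconstruct}. For tensor products of intertwining operators, each side of \eqref{eqn:unit_braid} and \eqref{eqn:assoc} is the tensor product of the corresponding expressions for $U$ and for $V$. In \eqref{eqn:assoc}, this uses the multiplication of two absolutely convergent series. Hence $\kappa$ is compatible with the unit, braiding, and associativity isomorphisms. Finally, $L(0)=L_U(0)+L_V(0)$ gives $\theta_{M\otimes W}=\theta_M\otimes\theta_W$.
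\end{proof}

\subsection{Braided monoidal structure}

We next describe the structure isomorphisms of $\cD$ using only $V$ and the abstract braided monoidal category $\cU$. Let $f_{X_1,X_2}$ be the family of the universal intertwining operator $\cY_{X_1,X_2}$. Its components are jointly surjective. For any family $f$ and $\zeta\in\CC$, put
\[
f(\zeta)=e^{\zeta L_V(0)}\circ f\circ\big(e^{-\zeta L_V(0)}\tens_Ue^{-\zeta L_V(0)}\big),
\]
where the exponentials are computed in the finite-dimensional algebras $\End_U(X_i^{[k]})$. The $L(0)$-conjugation formula \cite[Proposition 3.36(b)]{HLZ} for $\cY$ and for $\cY^U$ gives
\begin{equation}\label{eqn:zeta}
\pi^{[k]}\cY(b_1,e^\zeta)b_2=f(\zeta)^k_{k_1,k_2}\,\cY^U(b_1,e^\zeta)b_2.
\end{equation}
For $v\in V$ of weight $k_1$, let $\iota_v:U\to(U\otimes V)^{[k_1]}$ be the map $u\mapsto u\otimes v$. From \eqref{eqn:unit_braid} and \eqref{eqn:zeta} we get
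\begin{align}
l_X\circ(f_{U\otimes V,X})^k_{k_1,k_2}\circ(\iota_v\tens_U\mathrm{Id})&=v_{k_1+k_2-k-1}\circ l^U,\label{eqn:l}\\
\cR_{X_1,X_2}\circ f_{X_1,X_2}&=e^{L_V(-1)}\circ f_{X_2,X_1}(\pi i)\circ\cR^U,\label{eqn:R}\\
\theta_X|_{X^{[k]}}&=e^{2\pi iL_V(0)}\circ\theta^U.\label{eqn:theta}
\end{align}
Modes with non-integral index are read as $0$, and each component of \eqref{eqn:R} is a finite sum.

Associativity involves infinite sums. Fix $r_0,r_1,r_2$ as in Theorem \ref{thm:huang}, modules $X_1,X_2,X_3\in\cD$, and weights $k_1,k_2,k_3,k$. Define morphisms in $\cU$ by
\begin{align*}
\Pi_m&=f_{X_1,X_2\tens X_3}(\ln r_1)^k_{k_1,m}\circ\big(\mathrm{Id}\tens_Uf_{X_2,X_3}(\ln r_2)^m_{k_2,k_3}\big),\\
\Xi_m&=f_{X_1\tens X_2,X_3}(\ln r_2)^k_{m,k_3}\circ\big(f_{X_1,X_2}(\ln r_0)^m_{k_1,k_2}\tens_U\mathrm{Id}\big).
\end{align*}
All the $\Pi_m$ lie in the finite-dimensional space
\[
E=\Hom_U\big(X_1^{[k_1]}\tens_U(X_2^{[k_2]}\tens_UX_3^{[k_3]}),\,(X_1\tens(X_2\tens X_3))^{[k]}\big),
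\]
and the $\Xi_m$ lie in the analogous space for the other bracketing.

\begin{lemma}\label{lem:assoc}
The series $\Pi=\sum_m\Pi_m$ and $\Xi=\sum_m\Xi_m$ converge absolutely. As $k_1,k_2,k_3,k$ vary, the morphisms $\Pi$ are jointly surjective, and
\begin{equation}\label{eqn:A}
\cA_{X_1,X_2,X_3}\circ\Pi=\Xi\circ\cA^U.
\end{equation}
\end{lemma}
\begin{proof}
Take $L_U(0)$-homogeneous vectors $b_i\in X_i^{[k_i]}$ and a homogeneous $b'$ in the graded dual of $(X_1\tens(X_2\tens X_3))^{[k]}$. For $n\in\CC$, define $\lambda_n\in E^*$ by
\[
\lambda_n(\phi)=\big\langle b',\phi\,\cY^U(b_1,r_1)\pi_{[n]}\cY^U(b_2,r_2)b_3\big\rangle.
\]
As $b_i$, $b'$, and $n$ vary, these functionals span $E^*$, since the weight components of a universal intertwining map span its target. By \eqref{eqn:zeta},
\[
\lambda_n(\Pi_m)=\big\langle b',\cY(b_1,r_1)\pi_{[n]}\pi^{[m]}\cY(b_2,r_2)b_3\big\rangle.
\]
For fixed $n$, the sum over $m$ is a product of two intertwining maps for $V$, among $C_1$-cofinite $V$-modules of the form $X_{[h]}$. It converges absolutely by Theorem \ref{thm:huang} for $V$. Hence $\sum_m\Pi_m$ converges absolutely in $E$.

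By Theorem \ref{thm:huang} for $U$, the series $\sum_n\lambda_n$ converges absolutely in $E^*$. So the double series $\sum_{m,n}\lambda_n(\Pi_m)$ converges absolutely. Summing it first along the lines $m+n=\text{constant}$, and then in iterated order, we obtain
\[
\pi^{[k]}\,\cY(b_1,r_1)\cY(b_2,r_2)b_3=\Pi\,\cY^U(b_1,r_1)\cY^U(b_2,r_2)b_3.
\]
The weight components of the left sides span, so the morphisms $\Pi$ are jointly surjective. The same argument for iterates shows that $\Xi$ converges absolutely and that
\[
\pi^{[k]}\,\cY(\cY(b_1,r_0)b_2,r_2)b_3=\Xi\,\cY^U(\cY^U(b_1,r_0)b_2,r_2)b_3.
\]
By \eqref{eqn:assoc} for $U\otimes V$ and for $U$, the two sides of \eqref{eqn:A} agree on all products $\cY^U(b_1,r_1)\cY^U(b_2,r_2)b_3$. So they are equal.
\end{proof}

\begin{thm}\label{thm:transport}
If $F:\cC^1_U\to\cC^1_{\til U}$ is a braided monoidal equivalence, then so is the functor $\widehat F:\cC^1_{U\otimes V}\to\cC^1_{\til U\otimes V}$ of Corollary \ref{cor:transport}. It preserves twists if $F$ does.
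\end{thm}
\begin{proof}
Let $\tau:F(-)\tens_{\til U}F(-)\to F(-\tens_U-)$ be the monoidal structure of $F$. The assignment $f\mapsto F(f)\circ\tau$ preserves and reflects the relations \eqref{eqn:family}. So it is a natural bijection from families of type $\binom{X_3}{X_1\,X_2}$ to families of type $\binom{\widehat FX_3}{\widehat FX_1\,\widehat FX_2}$. By Lemma \ref{lem:family} and universality, there is a natural isomorphism $\widehat\tau:\widehat FX_1\tens\widehat FX_2\to\widehat F(X_1\tens X_2)$ such that
\[
\widehat\tau\circ f_{\widehat FX_1,\widehat FX_2}=F(f_{X_1,X_2})\circ\tau.
\]
We also have $\widehat F(U\otimes V)\cong F(U)\otimes V\cong\til U\otimes V$.

The functor $F$ is linear on finite-dimensional morphism spaces, so it commutes with exponentials and with convergent series. Let $\til\Pi$, $\til\Xi$, and $\til\cA$ be the morphisms of Lemma \ref{lem:assoc} for the modules $\widehat FX_i$. Comparing the series term by term, using naturality, gives
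\[
\widehat\tau\,(\mathrm{Id}\tens\widehat\tau)\,\til\Pi=F(\Pi)\,\tau\,(\mathrm{Id}\tens\tau),\qquad\widehat\tau\,(\widehat\tau\tens\mathrm{Id})\,\til\Xi=F(\Xi)\,\tau\,(\tau\tens\mathrm{Id}).
\]
Using \eqref{eqn:A} twice, together with the monoidality of $F$, we get
\begin{align*}
\widehat F(\cA)\,\widehat\tau\,(\mathrm{Id}\tens\widehat\tau)\,\til\Pi&=F(\Xi)F(\cA^U)\,\tau\,(\mathrm{Id}\tens\tau)=F(\Xi)\,\tau\,(\tau\tens\mathrm{Id})\,\cA^{\til U}\\
&=\widehat\tau\,(\widehat\tau\tens\mathrm{Id})\,\til\Xi\,\cA^{\til U}=\widehat\tau\,(\widehat\tau\tens\mathrm{Id})\,\til\cA\,\til\Pi.
\end{align*}
Since the $\til\Pi$ are jointly surjective, $\widehat\tau$ is compatible with associativity. Applying $F$ to \eqref{eqn:l}, \eqref{eqn:R}, and \eqref{eqn:theta} shows in the same way that it is compatible with the left unit and the braiding, and that $\widehat F$ preserves twists if $F$ does. The right unit is $l\circ\cR$, so it is preserved too.
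\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:C1}, Proposition \ref{prop:monoidal}, and Section \ref{subsec:kelly}, $\Phi$ is a braided monoidal functor to $\cC^1_{U\otimes V}$ which preserves twists. Part (1) follows from Propositions \ref{prop:necessary} and \ref{prop:ff}, and part (2) from part (1) and Theorem \ref{thm:criterion}. Here we exchange $U$ and $V$ if necessary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In (1), sufficiency is condition (a). For necessity, take $V$ which is not Noetherian as a module for itself; see Remark \ref{rem:nonnoeth}. Then $\cC^1_V$ is not abelian and $U\otimes V$ is not Noetherian. So $\Phi$ can be an equivalence only if (a) holds for $\cC^1_U$.

For (2), suppose $\cC^1_{U\otimes V}$ is abelian, so that its objects are Noetherian. If $N\subseteq M\in\cC^1_U$, then $N\otimes V$ is $C_1$-cofinite. By Theorem \ref{thm:C1} so is $(N\otimes V)^{[0]}$, and hence so is its summand $N$. Thus $\cC^1_U$, and likewise $\cC^1_V$, is abelian, and (b) holds. The converse is the last assertion of Theorem \ref{thm:criterion}, and an abelian Kelly product is a Deligne product.
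\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Part (1) combines Theorems \ref{thm:C1} and \ref{thm:reconstruct}. For part (2), apply Theorem \ref{thm:transport} to $F$, and then to $G$ with the two factors exchanged.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Square-zero extensions of Virasoro algebras}

If $N$ is a $\ZZ$-graded $V$-module on which $L(0)$ acts semisimply, then $V\ltimes N=V\oplus N$ is a vertex operator algebra in which $N$ is an ideal with $Y(N,x)N=0$; see \cite{Li1} or \cite[Section 4.8]{LL}. Any $V$-module is a $V\ltimes N$-module on which $N$ acts by zero, and it is $C_1$-cofinite over one of these algebras if and only if it is over the other.

Fix any $c\in\CC$. Let $M(c,h)$ be the Virasoro Verma module, and let $V_c=M(c,0)/M(c,1)$ be the universal Virasoro vertex operator algebra.

\begin{lemma}\label{lem:verma}
No non-zero submodule of $M(c,h)$ is $C_1$-cofinite.
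\end{lemma}
\begin{proof}
For any $V_c$-module $M$, the iterate formula and induction give $C_1(M)\subseteq\sum_{n\geq2}L(-n)M$. So the character of a $C_1$-cofinite submodule is bounded coefficientwise by $q^hp(q)\prod_{n\geq2}(1-q^n)^{-1}$ for some polynomial $p$. But a non-zero submodule contains a Verma module, with character $q^{h+m}\prod_{n\geq1}(1-q^n)^{-1}$. This forces $q^m/(1-q)\leq p(q)$ for $0<q<1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $N=M(c,1)$ and $U=V_c\ltimes N$. This algebra has CFT type and is strongly generated by $\omega$ and the generating vector of $N$. The submodule $N\subseteq U$ is not $C_1$-cofinite by Lemma \ref{lem:verma}, so $\cC^1_U$ is not abelian.

In the category of generalized $U$-modules, let $a,b\in\Ext^1(V_c,N)$ be the classes of
\[
0\to N\to U\to V_c\to0,\qquad0\to N\to M(c,0)\to V_c\to0.
\]
For $E=\CC^2$ and $\phi\in\End E$, let $M_\phi$ be the extension of $V_c\otimes E$ by $N\otimes E$ with class $a\otimes1+b\otimes\phi$. Explicitly, take the fiber product of $U\otimes E$ and $M(c,0)\otimes E$ over $V_c\otimes E$, and push it out along $(n,n')\mapsto n+(1\otimes\phi)n'$. The weight $0$ space of $M_\phi$ is $E$. Since $N$ acts by zero on $M(c,0)$,
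\begin{equation}\label{eqn:creation}
Y(n,x)e=e^{xL(-1)}n\otimes e\qquad\text{for }n\in N,\ e\in E.
\end{equation}

Choose $\phi,\psi\in\End E$ with $[\phi,\psi]$ invertible, for example the two nilpotent standard generators of $\mathfrak{sl}_2$. Define the $U\otimes U$-module
\[
X=(M_\phi\otimes V_c)\times_{V_c\otimes V_c\otimes E}(V_c\otimes M_\psi).
\]
It is an extension of $V_c\otimes V_c\otimes E$ by $K=(N\otimes V_c\oplus V_c\otimes N)\otimes E$. By \eqref{eqn:creation}, $K$ is spanned by the vectors $(n\otimes v)_{-1}e$ and $(v\otimes n)_{-1}e$ for $n\in N$, $v\in V_c$, and $e$ of weight $0$. Thus $K\subseteq C_1(X)$, and $X$ is $C_1$-cofinite.

For $M\in\cC^1_U$, set $\Omega_M=\Hom_U(M,V_c)$, and let $a_M,b_M:\Omega_M\to\Ext^1(M,N)$ be given by pulling back $a$ and $b$. Lemma \ref{lem:verma} gives $\Hom(M,M(c,0))=0$, so $b_M$ is injective and $\Hom(M,N)=0$. An element of $\Omega_M\otimes E$ lifts to a map $M\to M_\phi$ exactly when it is killed by $a_M\otimes1+b_M\otimes\phi$.

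Now let $M,W\in\cC^1_U$ and $g:M\otimes W\to X$. By Lemma \ref{lem:basic}(1), the composition of $g$ with $X\to X/K$ is an element $\xi\in\Omega_M\otimes\Omega_W\otimes E$, and its two lifts give
\[
a_M\xi=-b_M\phi\,\xi,\qquad a_W\xi=-b_W\psi\,\xi.
\]
Here each operator acts on its own tensor factor. Computing $a_Ma_W\xi$ in the two possible orders yields $b_Mb_W\psi\phi\,\xi=b_Mb_W\phi\psi\,\xi$. Since $b_M$, $b_W$, and $[\phi,\psi]$ are injective, $\xi=0$. So $g$ maps into $K$, and then $g=0$ by Lemma \ref{lem:basic}(1), because $\Hom(M,N)=\Hom(W,N)=0$.
\end{proof}

For this $U=V$, the functor $\Phi$ is neither fully faithful nor essentially surjective, since every module in its essential image is a quotient of some $M\otimes W$.

\begin{remark}\label{rem:nonnoeth}
The vertex operator algebra $V=V_c\ltimes\bigoplus_{h=1}^\infty M(c,h)$ is not Noetherian as a module for itself, since it has the ideals $K_n=\bigoplus_{h=1}^nM(c,h)$. Moreover, $V_c=\varinjlim V/K_n$, and the identity of $V_c$ does not lift to any $V/K_n$. So $C_1$-cofinite modules need not be compact in the cocompletion of \cite{MN}, a second point left open there.
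\end{remark}

\subsection{An abelian example of infinite length}

Let $V_{\ZZ\alpha}=\bigoplus_{n\in\ZZ}\mathcal F_{n\alpha}$ be the lattice vertex operator algebra with $\langle\alpha,\alpha\rangle=2$, written as a sum of Fock modules. Let $V_B=\bigoplus_{n\geq0}\mathcal F_{n\alpha}$ be the Borel-type subalgebra studied in \cite{Liu}. It is generated by $\alpha(-1)\vac$ and $e^\alpha$, and it has infinite length because each $\bigoplus_{n\geq m}\mathcal F_{n\alpha}$ is an ideal.

\begin{prop}
Let $U=V_B$. Then $\cC^1_U$ is abelian but not locally finite, and $\Phi$ is an equivalence if and only if every $C_1$-cofinite $V$-module is Noetherian.
\end{prop}
\begin{proof}
Let $M$ be a $U$-module and $\Omega=\{m\in M\mid\alpha(n)m=0\text{ for }n>0\}$. Then $M\cong\mathcal F_0\otimes\Omega$ by \cite[Theorem 1.7.3]{FLM}. Since $L(0)=\alpha(0)^2/4$ on $\Omega$, the space $\Omega$ is the sum of finite-dimensional generalized $\alpha(0)$-eigenspaces $\Omega_\lambda$. The $Z$-operator of Lepowsky and Wilson \cite{LW},
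\[
Z(x)=\exp\Big(-\sum_{n>0}\frac{\alpha(-n)}nx^n\Big)Y(e^\alpha,x)\exp\Big(\sum_{n>0}\frac{\alpha(n)}nx^{-n}\Big),
\]
commutes with $\alpha(n)$ for $n\neq0$. The relation $L(-1)e^\alpha=\alpha(-1)e^\alpha$ gives $x\frac{d}{dx}Z(x)=Z(x)\alpha(0)$. Hence $Z(x)=x^\lambda t$ on $\Omega_\lambda$, for an operator $t:\Omega_\lambda\to\Omega_{\lambda+2}$ which vanishes unless $\lambda\in\ZZ$. Submodules of $M$ therefore correspond to subspaces of $\Omega$ stable under $\alpha(0)$ and $t$. In particular, $M$ is finitely generated if and only if $\Omega$ is finitely generated over $\CC[t]$.

If $m\in\Omega_\lambda$ with $\lambda\in\NN$, then $tm=e^\alpha_{-\lambda-1}m\in C_1(M)$. Also $\alpha(-n)M\subseteq C_1(M)$ for $n>0$. So $M$ is $C_1$-cofinite whenever $\Omega$ is finitely generated over $\CC[t]$. As $\CC[t]$ is Noetherian, it follows that $\cC^1_U$ is closed under submodules.

For $M\in\cC^1_U$, a submodule of $M\otimes W$ is likewise determined by its intersection with $\Omega\otimes W$, which is stable under $t$ and $V$. If $W$ is Noetherian, then so is $\Omega\otimes W$ under these operators, by the Hilbert basis theorem for modules. Conversely, $W$ is Noetherian if $U\otimes W$ is. Now apply Lemma \ref{lem:basic}(3) and Theorem \ref{thm:criterion}.
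\end{proof}

Taking $V=V_B$, we find that $\cC^1_{V_B\otimes V_B}$ is the Deligne tensor product of two abelian categories, neither of which is locally finite. Taking $V$ as in Remark \ref{rem:nonnoeth}, we get an example where $\Phi$ is fully faithful but not an equivalence. So every case distinguished in Theorem \ref{thm:main} occurs.

\end{document}
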